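# From the central weight to many states of the three-dimensional Ising spin glass: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the three-dimensional Gaussian Ising spin glass find a size-independent central weight $I$ of the averaged overlap function and a slowly growing fraction $\Delta$ of centrally peaked samples. We prove a relation between the two. At every size and positive temperature, the fraction of samples with central weight below $\varepsilon$ is at most $2\varepsilon^{I}$. If the limiting averaged overlap function has a continuous part, then almost every sample has infinitely many states. If it has positive central weight and a delta peak at its edge, then $\Delta\to1$ for every peak threshold. These results hold for the unperturbed nearest-neighbour model. When the pair couplings have an arbitrarily weak and rapidly decaying tail, we also prove that window overlaps have the full ultrametric Parisi structure. No edge peak is then needed, and the exponent $I$ is exact. Whether $I$ stays positive in three dimensions is not decided here.

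*Introduction--* The low-temperature phase of a mean-field spin glass contains many pure states, organized by replica symmetry breaking (RSB) [1]. For the Edwards-Anderson (EA) model [2] in three dimensions, the droplet picture [3] predicts a single spin-reversed pair instead. Both pictures give the disorder-averaged overlap function a delta peak at its edge $q_{\rm EA}$. They disagree on whether any weight $I$ survives near $q=0$.

Simulations find $I$ nearly independent of size. An average can be dominated by a minority of samples, so attention turned to sample-wise statistics. Yucesoy, Katzgraber and Machta [4] found that the fraction $\Delta$ of centrally peaked samples levels off, and Middleton [5] found a very small median central weight. Both observations were read as support for two states, and both readings were contested [6]. Wang, Wallin and Lidmar [7] reached $L=16$ and traced the irregular behaviour of $\Delta$ to its correlation with $I$. After compensating for this correlation they found steady growth, and concluded that many states are most likely. Simulations now reach $L=18$ [8], but the limit of $\Delta$ is still an extrapolation.

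Rigorous results in fixed dimension include stochastic stability [9] and ultrametricity of the link overlap after a generic perturbation [10]. Read [11] treated countable pure-state decompositions and overlaps taking finitely many values. The Parisi law for local overlaps was recently obtained in the limit $d\to\infty$ [12,13]. Franz, Parisi and Ricci-Tersenghi [14] proved that the overlap fluctuates in one-dimensional long-range models, leaving ultrametricity open. To our knowledge, no earlier result excludes a positive $I$ together with a limit of $\Delta$ below one.

The purpose of this work is to replace the extrapolation of $\Delta$ by a theorem. For the model and observables of Ref. [7], we deduce many states and $\Delta\to1$ from properties of the averaged overlap function alone. Those properties remain hypotheses in three dimensions. We then determine the joint law of all overlaps, given that function, for pair-interaction models arbitrarily close to the EA model.

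*Model, method, and observables--* Consider $N=L^d$ spins $S_i=\pm1$ with periodic boundary conditions and
$$H=-\sum_{\{i,j\}}J_{ij}S_iS_j .$$
The $J_{ij}$ are independent centred Gaussians of variance $v(i-j)$, where $i-j$ is the shortest displacement. The function $v$ is even in each coordinate and $\sum_xv(x)<\infty$. A *bond* is a pair with $v>0$. The EA model has $v=1$ for nearest neighbours and $v=0$ otherwise.

Fix $0<\beta=1/T<\infty$. We write $\langle\cdot\rangle$ for the thermal average over independent replicas $S^1,S^2,\dots$, $\mathbb E$ for the disorder average, and $\mathbb P$ for the joint probability. The overlap on a region $W$ is
$$q_{ll'}=\frac1{|W|}\sum_{i\in W}S_i^lS_i^{l'} .$$
For the *global* overlap, used in Ref. [7], $W$ is the whole system and $L\to\infty$. For the *window* overlap, $W$ is a cube whose side diverges after $L\to\infty$. Limits may be taken along subsequences. Theorems 1 and 2 cover both choices.

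Let $\zeta_J$ be the distribution of $|q_{12}|$ in a given sample, and let $\bar\zeta=\mathbb E\zeta_J$. The central weights of Ref. [7] are $I_J=\zeta_J([0,q_0])$ and its mean. Let $a$ be the distribution of $|q_{12}|$ given both $J$ and $S^1$, so that $\zeta_J=\langle a\rangle$. The statistic $\Delta(q_0,\kappa)$ is the probability that the sample's histogram of $q_{12}$ has density at least $\kappa$ in some bin inside $[-q_0,q_0]$. The bin width $b$ may tend to zero at any rate.

We count states through the Dovbysh-Sudakov theorem [15]. It says that any limit in law of the exchangeable, positive semidefinite array $(q_{ll'}^2)$ has the form
$$q_{ll'}^2=h_l\cdot h_{l'}\qquad(l\ne l').$$
Here the $h_l$ are drawn independently from a random probability measure $G$ on the unit ball of a separable Hilbert space. A *state* is a point of the support of $G$, so a spin-reversed pair counts once. Its weight is $g(h)=G(\{h\})$.

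Let $\zeta_G$ be the law of $\sqrt{h\cdot h'}$ under $G\otimes G$, and let $a_h$ be its law at fixed $h$. Then $\zeta_J\to\zeta_G$ in law, because the joint moments of integrals against $\zeta_J$ are expectations over the array.

For window overlaps and $\sum_x\sqrt{v(x)}<\infty$, the replicas are drawn from an infinite-volume Gibbs state. By tail triviality, two replicas from the same pure state have the same overlaps with all others, and hence the same $h$. Infinitely many states then implies infinitely many thermodynamic pure states. For the global overlap, distinct states could also differ by domain walls.

Our method starts from a gauge transformation. Set $K_{ij}=J_{ij}S_i^1S_j^1$ and $s_i=S_i^1S_i^2$. The Gaussian density $\gamma$ of the couplings and the partition function $Z$ are gauge invariant. Summing over $S^1$ therefore shows that $K$ has density
$$\mu(K)=2^N\gamma(K)\,\frac{e^{\beta\sum K_{ij}}}{Z(K)} .\tag{1}$$
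Given $K$ and $S^1$, the configuration $s$ has the Gibbs law with couplings $K$, and $q_{12}=m(s):=|W|^{-1}\sum_{i\in W}s_i$.

Since $\ln Z$ is convex, $\mu$ is log-concave. We take this observation from Refs. [12,14,16], where it is combined with the Brascamp-Lieb inequality. We also use Prékopa's theorem [17], which states that a marginal of a log-concave function is log-concave.

*Results--* The first result is an inequality with no finite-size correction.

**Theorem 1.** *For every size, every temperature and every bounded function $f$,*
$$\mathbb E\Big\langle\Big(\int e^{f}\,da\Big)^{-1}\Big\rangle\le\exp\Big(-\int f\,d\bar\zeta\Big).\tag{2}$$
*Consequently, for $U\subset[0,1]$, $I=\bar\zeta(U)$ and $0<\varepsilon<1$,*
$$\mathbb P\big(a(U)\le\varepsilon\big)\le2\varepsilon^{I},\qquad \mathbb P\big(\zeta_J(U)\le\varepsilon\big)\le2\varepsilon^{I}.\tag{3}$$

*Proof.* Define
$$Z(K,t)=\sum_s\exp\Big[\beta\sum K_{ij}s_is_j+tf(|m(s)|)\Big].$$
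Then $\int e^{tf}da=Z(K,t)/Z(K)$, and Eq. (1) gives
$$\Phi(t):=\mathbb E\Big\langle\Big(\int e^{tf}da\Big)^{-1}\Big\rangle=2^N\int\gamma(K)\,\frac{e^{\beta\sum K_{ij}}}{Z(K,t)}\,dK .$$
The function $\ln Z(K,t)$ is jointly convex in $(K,t)$, so the integrand is jointly log-concave. By Prékopa's theorem, $\ln\Phi$ is concave. It lies below its tangent at zero, where $\Phi(0)=1$ and $\Phi'(0)=-\int f\,d\bar\zeta$. Setting $t=1$ gives Eq. (2).

Now take $f=\mathbf 1_U\ln(1/\varepsilon)$. The right side of Eq. (2) is $\varepsilon^I$. On the event $a(U)\le\varepsilon$ we have
$$\int e^fda=1+(\varepsilon^{-1}-1)\,a(U)\le2 .$$
Markov's inequality gives the first bound in Eq. (3). By Jensen's inequality, Eq. (2) also holds with $\zeta_J$ in place of $a$, which gives the second. ∎

Expanding Eq. (2) to second order recovers a bound of Ref. [14], that the total variance is at most twice the mean thermal variance. The full inequality also controls the samples that have almost no central weight. For example, the median of $I_J$ is at least $4^{-1/I}$, so it cannot tend to zero unless the mean does. This bound is tiny for small $I$, so it is compatible with the observations of Ref. [5].

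We next pass to the limit. Let $\Delta_w$ be the probability that $\zeta_G$ has an atom of weight at least $w$ in $[0,q_0)$.

**Theorem 2.** *Suppose $\bar\zeta\to\zeta$ weakly, and let $G$ be any associated limit. Put $q_{\rm EA}=\max\operatorname{supp}\zeta$, $p=\zeta(\{q_{\rm EA}\})$ and $I=\zeta([0,q_0))$.*

*(a) Almost surely $\operatorname{supp}\zeta_G=\operatorname{supp}\zeta$. If this set is infinite, in particular if $\zeta$ has a continuous part, there are almost surely infinitely many states.*

*(b) If $p>0$, then $G$ and $\zeta_G$ are almost surely purely atomic. The states of weight at most $\delta$ carry expected total weight at most $2\delta^p$.*

*(c) If $p>0$ and $I>0$, then for $0<w<1$,*
$$1-\Delta_w\le6\,w^{pI/(1+2I)},\tag{4}$$
*and $\Delta(q_0,\kappa)\to1$ for every $\kappa>0$. If $I=0$, then $\Delta_w=0$ for every $w>0$.*

*Proof.* For continuous $f$, the variable $\int e^fda$ stays in a compact subinterval of $(0,\infty)$. Its moments are expectations of continuous functions of the array. Hence Eq. (2) holds in the limit, with $a_h$ and $\zeta$ in place of $a$ and $\bar\zeta$, and with $h$ drawn from $G$. Uniformly bounded approximation in $L^1(\zeta)$ extends it to bounded Borel $f$. Thus Eq. (3) holds for $a_h$ and $\zeta_G$, for every Borel set $U$, with exponent $\zeta(U)$.

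(a) If $\zeta(U)>0$, letting $\varepsilon\to0$ in Eq. (3) shows that $\zeta_G(U)>0$ almost surely. If $\zeta(U)=0$, then $\zeta_G(U)=0$ almost surely. Applying this to all intervals with rational endpoints identifies the support. Finitely many states would give $\zeta_G$ a finite support.

(b) Almost surely, $h\cdot h'\le q_{\rm EA}^2$ for $G\otimes G$-almost every pair. By continuity this holds for all $h,h'$ in the support, including $h=h'$. So $h\cdot h'=q_{\rm EA}^2$ forces $\|h-h'\|^2\le0$. It follows that $g(h)\ge a_h(\{q_{\rm EA}\})$, and Eq. (3) gives
$$\mathbb P\big(g(h)\le\delta\big)\le2\delta^p .\tag{5}$$
Letting $\delta\to0$ shows that $G$ is purely atomic, and therefore so is $\zeta_G$.

(c) Let $U=[0,q_0)$. For $0<u<1$, set
$$\delta_1=u^{1/p},\qquad\varepsilon=u^{1/I},\qquad\delta_2=(u\varepsilon)^{1/p}.$$
Let $M=G\{h':g(h')\le\delta_2\}$, so that $\mathbb EM\le2u\varepsilon$ by Eq. (5). Each of the events
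$$g(h)\le\delta_1,\qquad a_h(U)\le\varepsilon,\qquad M>\varepsilon$$
has probability at most $2u$. Outside their union $a_h(U)>M$, so some $h'$ has $\sqrt{h\cdot h'}\in U$ and $g(h')>\delta_2$. The pair $(h,h')$ gives $\zeta_G$ an atom in $U$ of weight greater than $\delta_1\delta_2=u^{(2+1/I)/p}$. Equating this to $w$ proves Eq. (4).

To return to histograms, choose $q_1<q_0$ with $\zeta([0,q_1))>0$, and put $\eta=w/(4\kappa)$. Let $O$ be the set of probability measures that give mass greater than $w$ to some relatively open subinterval of $[0,q_1)$ of length at most $\eta$. This set is weakly open, so
$$\liminf\mathbb P(\zeta_J\in O)\ge\mathbb P(\zeta_G\in O).$$
By Eq. (4) applied at $q_1$, the right side tends to one as $w\to0$.

If $\zeta_J\in O$, then mass greater than $w$ lies in bins of total length at most $2\eta+4b$. For small $b$ these bins lie inside $[-q_0,q_0]$, and one has density at least $w/(2\eta+4b)\ge\kappa$. Every subsequence has a further subsequence on which the array converges, so $\Delta\to1$. The statement for $I=0$ follows from $\mathbb E\zeta_G(U)=0$. ∎

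The averaged overlap function of Ref. [7] shows a size-independent central plateau and peaks at $\pm q_{\rm EA}$. If the plateau persists and the peaks become edge delta functions, Theorem 2 gives countably infinitely many states in almost every sample. Each sample then has peaks that are dense in the plateau. In particular, the constant $I$ and the saturating $\Delta$ seen in Ref. [4] cannot both be asymptotic in any picture with an edge peak.

Theorem 2 does not say how the states are organized. We can determine this when
$$v(x)>0\quad\text{for all but finitely many }x.\tag{6}$$
An example is the three-dimensional EA model with an added variance $\epsilon e^{-|x|}$ for $|x|>R$, for any $\epsilon>0$ and any $R$. On tori of diameter at most $R$, this is exactly the model of Ref. [7]. Let $Q_{ll'}$ be the link overlap, the average of $S_i^lS_j^lS_i^{l'}S_j^{l'}$ over nearest-neighbour pairs in $W$.

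**Theorem 3.** *Assume Eq. (6). In every dimension and at every positive temperature, every limit of the window overlaps has the following properties.*

*(a) The Ghirlanda-Guerra identities [18] hold for $X=(q^2,Q)$:*
$$n\,\mathbb E\langle F\,c(X_{1,n+1})\rangle=\mathbb E\langle F\rangle\,\mathbb E\langle c(X_{12})\rangle+\sum_{l=2}^n\mathbb E\langle F\,c(X_{1l})\rangle .\tag{7}$$
*Here $c$ and $F$ are bounded and measurable, and $F$ depends on $(X_{ll'})_{l,l'\le n}$.*

*(b) The array $q^2$ is ultrametric and has the Ruelle cascade law determined by $\zeta$. No two points in the support of $X_{12}$ are ordered oppositely by $q^2$ and $Q$. Unless $\zeta$ is a point mass, there are almost surely infinitely many states.*

*(c) Suppose $0<I=\zeta([0,q_0))<1$. Let $B\sim{\rm Beta}(I,1-I)$ and $V\sim{\rm Beta}(1,I)$ be independent. Then*
$$\mathbb P(2B<w)\le1-\Delta_w\le\mathbb P\big(2B(1-B)V<w\big),\tag{8}$$
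*and $\Delta(q_0,\kappa)\to1$ for every $\kappa$, whether or not $p>0$. For $I<1/2$ and $w\to0$,*
$$\frac{\sin\pi I}{\pi I}\le\frac{1-\Delta_w}{(w/2)^I}\le1+o(1).\tag{9}$$

The proof is in the Appendix. It adds no multi-spin terms to the Hamiltonian and takes no average over parameters.

For $I\le0.1$, the two constants in Eq. (9) differ by less than 2%. A power law with exponent $I$ was used in Ref. [6] on the basis of mean-field theory, and here it is derived for a short-range model. It suggests $-\ln(1-\Delta)/I$ as the natural compensated statistic. For small $\Delta$ this reduces to the ratio $\Delta/I$ found empirically in Ref. [7]. The monotone relation in part (b) is a form of the overlap equivalence tested in Ref. [8].

The nontrivial case of Theorem 3 does occur. Take $d=1$ and $v(x)=|x|^{-\rho}$ with $1<\rho<2$. At low $T$, Ref. [14] (Theorem 1 and Sec. 4) shows that the variance of the squared global overlap stays positive. It also shows that the window and global overlaps differ by $O(|W|^{-(1-\rho/2)})$ in mean square, uniformly in $L$. The two arrays therefore have the same limits. By Theorem 3, every such limit is a nontrivial cascade with infinitely many states. This supplies, in zero field, the ultrametricity left open there for the ring.

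*Conclusions--* In the Gaussian EA model, a nonvanishing central weight cannot be carried by only a fraction of the samples. A continuum in the averaged overlap function implies infinitely many states in almost every sample. Given the edge peak common to both pictures, a positive central weight implies $\Delta\to1$. The growth reported in Ref. [7] must therefore continue to one if the averaged function keeps these features. With an arbitrarily weak tail in the couplings, the only alternative to a trivial window overlap is the Parisi structure.

We have not proved that $I$ or $p$ is positive in three dimensions at low temperature. Nor have we proved ultrametricity for strictly nearest-neighbour couplings, since our argument needs one spin to couple to distant sites.

## APPENDIX: Proof of Theorem 3

The idea is that the overlap law does not depend on any finite set of couplings. We may then choose those couplings so that a few spins mediate a multi-spin interaction. The first step sharpens an argument of Newman and Stein [19], and the second is a decoration transformation [20]. A different single-spin device yields nonlinear identities for $d\to\infty$ in Ref. [12].

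*Infinite volume.* Extend the couplings and the Gibbs measure periodically, and take a subsequential limit in law $(J,\Gamma)$, as in the construction of a metastate [21]. The limit is invariant under translations and local gauge transformations. Replicas are drawn from $\Gamma$. By the ergodic theorem, their window overlaps converge almost surely. The limits are unchanged by translations and by changes of finitely many spins. Write $S_A=\prod_{i\in A}S_i$.

For a finite set $E$ of bonds and $j\in\mathbb R^E$, let $\Gamma_{E,j}$ be $\Gamma$ reweighted by $\exp[\beta\sum_{e\in E}(j_e-J_e)S_e]$. In finite volume, $\Gamma_{E,0}$ is independent of $J_E$. Reweighting is continuous, so this remains true in the limit. Hence $\mathbb E\langle\cdot\rangle_{E,j}$ is the conditional expectation given $J_E=j$. For bounded functions of finitely many replicas, it is continuous in $j$.

*Decoupling.* Let $F$ be as in Eq. (7), and put $F_0=F-\mathbb E\langle F\rangle$. For a smooth, compactly supported $\psi$ on $\mathbb R^E$, set
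$$\psi_W=|W|^{-1}\sum_{x\in W}\psi(K_{E+x}).$$
The Hessian of $-\ln\mu$ is at least $1/\max v$. The Brascamp-Lieb inequality [22] therefore gives
$${\rm Var}\,\psi_W\le(\max v)\,\mathbb E\langle|\nabla\psi_W|^2\rangle\le C_{\psi,E}/|W| .$$
This bound is uniform in large $L$, so it holds in the limit. By translation invariance,
$${\rm Cov}\big(F,\psi(K_E)\big)={\rm Cov}(F,\psi_W)\to0 .$$
Thus the overlaps are independent of $K_E$.

By gauge invariance, any finite set of spins of $S^1$ is uniform and independent of the pair formed by $K_E$ and the overlaps. The overlaps are therefore independent of $J_E$ and these spins jointly. For every local function $\varphi$ we obtain
$$\mathbb E\langle F_0\,\varphi(S^1)\rangle_{E,j}=0 .\tag{A1}$$
This holds for Lebesgue-almost every $j$, and by continuity for every $j$.

*Freeing finitely many spins.* Fix a finite set $Y$ of sites. Let $E_r$ be the bonds of length at most $r$ that touch $Y$, and put
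$$\Gamma_r=\Gamma_{E_r,0},\qquad \sigma_r^2=\beta^2|Y|\sum_{|x|>r}v(x).$$
For $r'>r$, the measure $\Gamma_r$ is $\Gamma_{r'}$ reweighted by $e^{\xi}$. Here $\xi(S)$ is a centred Gaussian field of variance at most $\sigma_r^2$, independent of $\Gamma_{r'}$. The relative entropy $\ln\langle e^\xi\rangle_{r'}-\langle\xi\rangle_{r'}$ has mean at most $\sigma_r^2/2$. Pinsker's inequality gives
$$\mathbb E\|\Gamma_r-\Gamma_{r'}\|_{\rm TV}\le\sigma_r/2 .$$
So $\Gamma_r$ converges in mean total variation to a measure $\Gamma^Y$, which is absolutely continuous with respect to $\Gamma$.

In finite volume, the same estimate compares $\Gamma_r$ with the measure in which all bonds touching $Y$ are removed. Flipping a spin of $Y$ thus changes $\Gamma_r$ by at most $\sigma_r$ in mean total variation. This bound survives $L\to\infty$ by lower semicontinuity. Under $\Gamma^Y$, the spins of $Y$ are therefore uniform and independent of each other and of the rest.

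Let $A$ be a finite set, disjoint from $Y$, such that every pair $\{y,i\}$ with $y\in Y$ and $i\in A$ is a bond. By Eq. (6), this only requires $A$ to avoid a fixed finite set. In Eq. (A1) take $E=E_r$, with $j_{yi}=z_{yi}/\beta$ on these pairs and $j=0$ elsewhere. Let $r\to\infty$ and sum over the spins of $Y$. For $\varphi$ depending only on the spins of $A$, we find that $\mathbb E\langle F_0\varphi(S^1)\rangle=0$ when the replicas are drawn from $\Gamma^Y$ reweighted by
$$\prod_{y\in Y}\cosh\Big(\sum_{i\in A}z_{yi}S_i\Big).\tag{A2}$$
The real numbers $z_{yi}$ are arbitrary.

*Generating a multi-spin term.* We claim that for each even $k$ there is a number $\nu(k)$ with the following property. If $|A|=k$ and $|Y|\ge\nu(k)$, then (A2) can be made proportional to $e^{tS_A}$ for any $|t|\le1$.

To see this, expand
$$\ln\cosh\Big(\sum_{i\in A}z_iS_i\Big)=\lambda(z)\,S_A+\text{even monomials of lower degree}.$$
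Taylor's formula gives
$$\lambda(z)=\tanh^{(k-1)}(0)\prod_{i\in A}z_i+O(|z|^{k+2}).$$
The odd derivatives of $\tanh$ at zero are all nonzero. The function $\lambda$ is continuous and odd in each $z_i$, so on $|z|\le1$ it takes every value in some interval $[-\lambda_0,\lambda_0]$. Thus $\lceil1/\lambda_0\rceil$ spins of $Y$ suffice to produce the coefficient $t$.

The lower monomials have bounded coefficients. By induction on $k$, the nonconstant ones are cancelled using a bounded number of further spins. For $k=2$ there is nothing to cancel. Unused spins get $z=0$. This proves the claim.

*Proof of (a).* Taking $\varphi=1$ and $t=0$ gives $\mathbb E\langle F_0\rangle^Y=0$. The overlap array therefore has the same law under $\Gamma^Y$ as under $\Gamma$. Taking $\varphi=S_A$ and differentiating at $t=0$ gives
$$\mathbb E\Big\langle F_0\Big(\sum_{l=2}^nS_A^1S_A^l-n\,S_A^1S_A^{n+1}\Big)\Big\rangle^Y=0 ,\tag{A3}$$
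where the $l=1$ term has dropped out because $(S_A^1)^2=1$.

Fix integers $k_1,k_2\ge0$, not both zero, and fix $Y$ with $|Y|\ge\nu(2k_1+2k_2)$. Form $A$ from $2k_1$ sites and $k_2$ nearest-neighbour pairs, all chosen independently and uniformly in $W$. As $W$ grows, they are disjoint and avoid the excluded finite set with probability tending to one. The average of $S_A^1S_A^l$ over these choices converges to $q_{1l}^{2k_1}Q_{1l}^{k_2}$. By absolute continuity, this convergence is almost sure under $\Gamma^Y$ too.

Average Eq. (A3) over $A$ and pass to the limit. Only overlaps remain, so $\Gamma^Y$ may be replaced by $\Gamma$. Substituting $F_0=F-\mathbb E\langle F\rangle$ gives Eq. (7) for $c=q^{2k_1}Q^{k_2}$. The case $c=1$ is trivial. Finite signed measures on a compact rectangle are determined by their moments, so Eq. (7) holds for all bounded measurable $c$.

*Proof of (b).* An exchangeable, positive semidefinite array $R$ obeying the Ghirlanda-Guerra identities satisfies $R_{23}\ge\min(R_{12},R_{13})$ almost surely [23]. Its off-diagonal law is the cascade law determined by the law of $R_{12}$ [15]. By (a), this applies to each of $q^2$, $Q$ and $(q^2+Q)/2$.

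Monotonicity follows from Panchenko's synchronization argument [24]. Suppose two support points of $X_{12}$ were oppositely ordered. By Eq. (7) with $n=2$, we would have $q_{12}^2<q_{13}^2$ and $Q_{12}>Q_{13}$ with positive probability. Ultrametricity then forces $q_{23}^2=q_{12}^2$ and $Q_{23}=Q_{13}$. This contradicts ultrametricity of the sum.

If $\zeta$ is not a point mass, choose $r$ with $0<x=\zeta([0,r))<1$. By ultrametricity, the relation $|q|\ge r$ divides the replicas into classes. By Eq. (7), replica $n+1$ joins a given class of size $n'$ with conditional probability $(n'-x)/n$. It therefore starts a new class with conditional probability at least $x/n$. The conditional Borel-Cantelli lemma shows that there are infinitely many classes, and that each has more than one member. Replicas with the same $h$ then lie in the same class, so there are infinitely many states.

*Proof of (c).* By Eq. (7), the sequence $|q_{12}|,|q_{13}|,\dots$ is a Pólya urn with base measure $\zeta$. Hence $a_h$ is a Dirichlet process with parameter $\zeta$ [25]. For $U=[0,q_0)$, the mass $B=a_h(U)$ has law ${\rm Beta}(I,1-I)$. The normalized restriction of $a_h$ to $U$ is a Dirichlet process of total parameter $I$, independent of $B$. By stick breaking [25], it has an atom of weight at least $V\sim{\rm Beta}(1,I)$, at some point $r\in U$.

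Define
$$C=\{h':h\cdot h'\ge q_0^2\},\qquad D=\{h'':h\cdot h''=r^2\}.$$
These sets are disjoint, with $G(C)=1-B$ and $G(D)\ge BV$. By ultrametricity, almost every pair in $C\times D$ has $|q|=r$, and almost every pair in $C\times C$ has $|q|\ge q_0$. Therefore
$$\zeta_G(\{r\})\ge2B(1-B)V,\qquad\zeta_G(U)\le1-(1-B)^2\le2B .$$
This proves Eq. (8). In particular $\Delta_w\to1$ as $w\to0$, and the histogram argument of Theorem 2 gives $\Delta\to1$.

The density of $B$ is $\pi^{-1}\sin(\pi I)\,x^{I-1}(1-x)^{-I}$. Bounding the last factor below by one gives the lower bound in Eq. (9). Since $\zeta_G(U)\le2B$, it also shows that the exponent in Eq. (3) cannot be improved.

For $I<1/2$, the ratio $u^{-I}\,\mathbb P\big(B(1-B)<u\big)$ is bounded for $u>0$, and tends to $\sin(\pi I)/(\pi I)$ as $u\to0$. Also $\mathbb EV^{-I}=\pi I/\sin(\pi I)$. Setting $u=w/(2V)$ and using dominated convergence gives the upper bound in Eq. (9). ∎

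## References

[1] M. Mézard, G. Parisi, and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

[2] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[3] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[4] B. Yucesoy, H. G. Katzgraber, and J. Machta, Phys. Rev. Lett. **109**, 177204 (2012).

[5] A. A. Middleton, *Which measures of spin-glass overlaps are informative?*, arXiv:1303.2253.

[6] A. Billoire *et al.*, Phys. Rev. Lett. **110**, 219701 (2013); Phys. Rev. B **90**, 094201 (2014).

[7] W. Wang, M. Wallin, and J. Lidmar, *Evidence of many thermodynamic states of the three-dimensional Ising spin glass*, arXiv:2005.05805.

[8] C. Chilin *et al.*, *On the true low-energy excitations of the three-dimensional spin glass*, arXiv:2606.07197.

[9] L.-P. Arguin and M. Damron, *Short-range spin glasses and random overlap structures*, arXiv:1010.2677.

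[10] P. Contucci, E. Mingione, and S. Starr, *Factorization properties in d-dimensional spin glasses*, arXiv:1212.5281.

[11] N. Read, *Structural analysis of Gibbs states and metastates in short-range classical spin glasses*, arXiv:2406.13071.

[12] P. M. Aronow, P. Lopatto, E. Marinari, and G. Parisi, *The local overlap law for the Edwards-Anderson model in high dimension*, arXiv:2612.47098.

[13] Goel, *Parisi's replica symmetry breaking holds for nearest-neighbor Edwards-Anderson (1975) spin glasses in high dimension*, Hexagon 2612.07021 (2026), as described in Ref. [12].

[14] S. Franz, G. Parisi, and F. Ricci-Tersenghi, *Replica symmetry breaking in long-range spin glasses*, arXiv:2612.47081.

[15] D. Panchenko, *The Sherrington-Kirkpatrick Model* (Springer, 2013), Chaps. 1 and 2.

[16] E. Marinari, J.-C. Mourrat, and G. Parisi, *The Edwards-Anderson model in large dimension*, arXiv:2612.39737, and references therein.

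[17] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[18] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[19] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **76**, 515 (1996).

[20] M. E. Fisher, Phys. Rev. **113**, 969 (1959).

[21] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[22] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 4.1.

[23] D. Panchenko, Ann. Math. **177**, 383 (2013).

[24] D. Panchenko, Ann. Probab. **43**, 3494 (2015).

[25] D. Blackwell and J. B. MacQueen, Ann. Statist. **1**, 353 (1973); J. Sethuraman, Statist. Sinica **4**, 639 (1994).
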